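\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rnd}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Exact results for a three-dimensional vortex glass model with screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

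\maketitle

\begin{abstract}
  We study the gauge glass in the limit of strong screening, a standard
  lattice model for flux lines in a disordered superconductor.
  Simulations dating from the 1990s indicate that in three dimensions
  this model has no vortex glass phase, and that its stiffness exponent
  $\theta$ is close to $-1$.  We prove both claims, in the following
  form, for a cube of side $L$ which flux enters and leaves through two
  opposite faces.  In the ground state one more flux line costs an energy
  of order $1/L$, so that $\theta=-1$ exactly, and the line added at a
  given flux is a loop-erased random walk.  At every positive temperature
  and applied field, the flux through a typical sample is asymptotically
  Gaussian with variance of order $L$, as in the normal state.  The
  starting point is an idea used by Kaspar and Mungan for charge density
  waves: uniform phases make the disorder uniform modulo a lattice of
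  integer moves.  Finite screening lengths are not covered.
\end{abstract}

\section{Introduction}\label{sec:intro}

A magnetic field threads a type II superconductor as quantized flux
lines, and the material has a resistance as long as these lines can move.
Impurities tend to hold them in place.  Fisher \cite{Fisher} and Fisher,
Fisher and Huse \cite{FFH} proposed that at low temperature this produces
a distinct phase, the \emph{vortex glass}, in which the lines freeze in a
random pattern; see \cite{Blatter} for a review.  The usual test for such
a phase is the \emph{stiffness exponent} $\theta$.  Rearranging the flux
on the scale $L$ of the sample changes the free energy by about
$L^\theta$, and $\theta>0$ signals a glass which withstands thermal
fluctuations.

The standard lattice model for this question is the gauge glass
\cite{HS}.  In a real superconductor the interaction between lines is
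screened at long distances, and there is numerical evidence that
screening destroys the glass in three dimensions:
\begin{itemize}
\item the domain wall calculations of Bokil and Young \cite{BY};
\item Monte Carlo simulations by Wengel and Young \cite{WY}, which point
  to a transition at zero temperature only, with correlation length
  exponent near $1$;
\item exact ground states in the limit of strong screening, from which
  Kisker and Rieger \cite{KR} obtained $\theta=-0.95\pm0.03$, and
  Pfeiffer and Rieger \cite{PR} found that an applied field does not
  change the excitation energies.
\end{itemize}
We know of no proof of the absence of the glass, or of the value of
$\theta$.  The closest rigorous work known to us, by Garban and
Sep\'ulveda \cite{GS}, treats the two-dimensional analogue at high
temperature.  That analogue is a surface on a disordered substrate, and it
\emph{is} expected to be glassy at low temperature \cite{LDS}.

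Our approach comes from a different problem.  Kaspar and Mungan \cite{KM}
found the depinning threshold of a one-dimensional charge density wave
model with parabolic wells.  Its state is an integer vector selected by
an optimization.  Computing with characters, they showed that uniform
phases make the disorder uniform modulo the lattice of integer moves, and
together with a noncrossing property this determines the statistics of
the optimizer.  We apply the same principle to the lattice of vortex
loops.  The part of noncrossing is played by a convexity property of the
free energy, valid at all temperatures, and the characters become the
means of controlling a typical sample.

Section \ref{sec:prelim} defines the model and the observables.  Section
\ref{sec:adding} describes the response to adding flux lines, and shows
that the stiffness vanishes at every temperature.  In Section
\ref{sec:ground} we describe the ground state explicitly and obtain
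$\theta=-1$.  Section \ref{sec:stats} contains the main result, that the
flux is not frozen at any positive temperature.  The proofs are collected
in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} lists what
is left open.

\section{Preliminaries}\label{sec:prelim}

Fix $L\ge3$.  The sample is the graph $\Gamma_L=(V,E)$ obtained from
$(\Z/L\Z)^2\times\{0,\dots,L\}$ by collapsing level $0$ to a vertex $s$
and level $L$ to a vertex $t$, and discarding self-loops.  It has $L^2$
\emph{columns}, each a path of $L$ vertical edges from $s$ to $t$, and
$|E|\le3L^3$.  Its \emph{plaquettes} are the images of the unit squares
not contained in a collapsed level.

A \emph{flow} $J$ is an antisymmetric function on directed edges, and
$\partial J(x)$ is its net inflow at $x$.  Inner products count each edge
once, and we identify a path or cycle with the unit flow along it.  Let
$\cC$ be the space of real flows with $\partial J=0$, let
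$\Lambda\subset\cC$ be the lattice of integer ones, and let $\Pi$ be the
orthogonal projection onto $\cC$.  The orthogonal complement of $\cC$
consists of the gradients $\nabla\pi$ of functions on $V$.

A configuration of flux lines is an integer flow $J$.  In the limit of
strong screening its energy is \cite{WY,KR}
\begin{equation}\label{eqn:H}
  H(J)=\frac12\sum_{e\in E}(J_e-b_e)^2,\qquad b=\sum_p A_p\,p\in\cC.
\end{equation}
The second sum is over plaquettes, and the quenched phases $A_p$ are
independent and uniform on $[0,1)$.  For an integer vector of
\emph{charges} $D$ with sum zero, and temperature $T=1/\beta$, put
\begin{equation}
  Z(D)=\sum_{J:\,\partial J=D}e^{-\beta H(J)},\qquad F(D)=-T\log Z(D).
\end{equation}
At $T=0$ we let $F(D)$ be the minimum of $H$, which is the limit of the
above as $T\to0$.  A configuration has \emph{flux} $w$ if
$\partial J=w(\delta_t-\delta_s)$.  We write $F_w$ for the corresponding
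free energy, and
\begin{equation}
  \psi_w=F_{w+1}-F_w,\qquad \rho_w=\psi_w-\psi_{w-1}.
\end{equation}
In an applied field $h$ the flux is free to vary, and the value $w$ has
weight $e^{-\beta(F_w-hw)}$.  Angle brackets $\langle w\rangle_h$ denote
its thermal mean and $\chi(h)$ its thermal variance, while $\bbE$ and
$\bbP$ refer to the disorder.  The constants $C,c>0$ are absolute; in
particular they do not depend on $L$, $T$ or $h$.

We address three questions.
\begin{itemize}
\item How strongly does the free energy distinguish neighboring values of
  the flux?  In a glass $|\rho_w|$ would grow like $L^\theta$.
\item What is the cheapest way to put one more line through the ground
  state?  This is the kind of excitation measured in \cite{KR,PR}.
\item Does the flux through a \emph{typical} sample fluctuate at $T>0$?
  In a glass it would be frozen, and $\chi$ would tend to zero in
  probability.  In the normal state, where $J$ behaves as if it were real
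  valued, $\chi=TL$.
\end{itemize}

The law of the disorder enters through the following lemma.  Let $G$ be
the Green function of the graph Laplacian, grounded at $s$.  The effective
resistance between $s$ and $t$ is $R=G(t,t)=1/L$.  Write $X(b)$ for the
free energy with no charges, regarded as a function of $b\in\cC$.  It is
continuous and $\Lambda$-periodic.

\begin{lemma}\label{lem:haar}
  The class of $b$ is uniform on the torus $\cC/\Lambda$.  If $P_D$ is any
  integer flow with $\partial P_D=D$, then
  \begin{equation}\label{eqn:shift}
    F(D)=\tfrac12\langle D,GD\rangle+X(b-\Pi P_D).
  \end{equation}
  Hence the law of the array $F(D)-\frac12\langle D,GD\rangle$ is invariant
  under translations of $D$.  In particular the sequence $\psi_w-wR$ is
  stationary.
\end{lemma}

This is the analogue of the uniformity statements of \cite{KM}, and
\eqref{eqn:shift} is a form of the statistical tilt symmetry \cite{SVBO}.
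By itself it does not exclude a glass.  It fixes only averages, and these
might arise from cancellations or from rare samples.

\section{Adding flux lines}\label{sec:adding}

For vertices $x,z$ let
$\nabla_{xz}F(D)=F(D+\delta_x-\delta_z)-F(D)$, the cost of a new line from
$z$ to $x$.  Our first result holds for every realization of the
disorder.

\begin{proposition}\label{prop:convex}
  The following hold for all $T\ge0$ and all charges $D$.
  \begin{itemize}
  \item[(i)] $\nabla_{xz}\nabla_{yz}F(D)\ge0$ for all vertices $x,y,z$.
  \item[(ii)] If $x$ and $z$ are adjacent, then
    $|\nabla_{uv}\nabla_{xz}F(D)|\le1$ for all $u,v$.
  \item[(iii)] Let $T>0$.  Then $|\chi'(h)|\le\beta\chi(h)$.  If
    $\psi_k>h$ then $\langle w\rangle_h\le k+1$, and if $\psi_k<h$ then
    $\langle w\rangle_h\ge k$.  The thermal distribution function of
    $(w-\langle w\rangle_h)/\sqrt{\chi(h)}$ differs from the standard
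    normal one by at most $C/\sqrt{\chi(h)}$.
  \end{itemize}
\end{proposition}

Part (i) says that one line never makes it cheaper to draw a second from
the same source.  At $T=0$ such inequalities are familiar from discrete
convex analysis \cite{Murota}.  For $T>0$ we use Jacobi's triple product
to write the generating function of $Z$ as a product of linear forms, and
then the theory of stable polynomials.  Similar products have been used
to count orientations of graphs \cite{CS}, and related log-concavity
properties of integer flows appear in \cite{BLP}.

Since (i) rules out cancellations, the averages given by Lemma
\ref{lem:haar} become bounds.  To state these, define the free energy of a
pair of magnetic monopoles at $x$ and $y$, averaged over the two ways of
assigning their charges:
\begin{equation}
  W(x,y)=\tfrac12\bigl[F(\delta_x-\delta_y)+F(\delta_y-\delta_x)\bigr]-F(0).
\end{equation}

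\begin{theorem}\label{thm:stiffness}
  At every temperature $T\ge0$:
  \begin{itemize}
  \item[(i)] $\rho_w\ge0$ and $\bbE\rho_w=1/L$ for every $w$.
  \item[(ii)] For all vertices $x,y$ we have $0\le W(x,y)\le\dist(x,y)$,
    and
    \begin{equation}\label{eqn:Wtail}
      \bbP(W(x,y)>m)\le C/m^2\qquad(m>0).
    \end{equation}
  \end{itemize}
\end{theorem}

Thus $\bbE|\rho_w|\to0$, and $W$ does not grow with the distance between
the monopoles.  In a Meissner phase, by contrast, it grows linearly.

\section{The ground state: explicit formulas}\label{sec:ground}

In this section $T=0$.  For given charges the minimizer is almost surely
unique, since a tie confines $b$ to one of countably many hyperplanes.
The first result holds on any finite connected graph with a marked vertex
$s$, provided that $b\in\cC$ is uniform modulo $\Lambda$.  Let $J_0$ be the
minimizer with no charges, and put
\begin{equation}\label{eqn:tau}
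  \pi(x)=F(\delta_x-\delta_s)-F(0),\qquad \tau=J_0-b-\nabla\pi.
\end{equation}

\begin{theorem}\label{thm:tree}
  Almost surely there is a spanning tree $\cT$ such that, for every $x$,
  the minimizer with charges $\delta_x-\delta_s$ is $J_0$ plus the path in
  $\cT$ from $s$ to $x$.  This tree is uniformly distributed.  On its
  edges, directed away from $s$, we have $\tau_e=-\frac12$.  Given $\cT$,
  the remaining $\tau_e$ are independent and uniform on
  $[-\frac12,\frac12]$.
\end{theorem}

The reason is that $J_0-b$ is uniform on the Voronoi cell of $\Lambda$,
which splits into parallelepipeds of equal volume indexed by spanning
trees.  This decomposition is known in tropical geometry \cite{ABKS,dJS};
what we add is its reading in terms of excitations.

On $\Gamma_L$ the numbers $\psi_w$ increase with $w$, so the ground state
in a field $h$ has as its flux the first $w$ with $\psi_w\ge h$.  The
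energy needed to add one line to it is
\begin{equation}
  \Delta E(h)=\min\{\psi_w-h:\ \psi_w\ge h\}.
\end{equation}

\begin{theorem}\label{thm:theta}
  For all $h\in\R$ and $a>0$,
  \begin{equation}
    1-Ca\le\bbP\bigl(L\,\Delta E(h)>a\bigr)\le e^{1-a}.
  \end{equation}
  In particular $\bbE\,\Delta E(h)$ lies between $c/L$ and $C/L$, and the
  stiffness exponent is $\theta=-1$ in every applied field.
\end{theorem}

\begin{remark}
  The upper bound does not follow from $\bbE\rho_w=1/L$.  A fixed field
  falls preferentially into a large gap between the $\psi_w$, so we must
  show that these numbers do not cluster.  This comes from the convexity
  of the Voronoi cell.
\end{remark}

\begin{corollary}\label{cor:lerw}
  For each $w$, the ground states with flux $w+1$ and $w$ differ by a
  path $\gamma_w$, which has the law of the loop-erased random walk from
  $s$ to $t$.  If a set of paths has probability $\epsilon>0$ under this
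  law, then the line which realizes $\Delta E(h)$ belongs to it with
  probability at most $\epsilon(3+\log(1/\epsilon))$.
\end{corollary}

Theorem \ref{thm:tree} can also be applied to a ball of radius $L$ in
$\Z^3$ with its boundary collapsed to $s$.  The line attached to a monopole
at the center is then the loop erasure of a walk run to the boundary.  By
a theorem of Shiraishi \cite{Shiraishi} its length is $L^{z+o(1)}$ in
probability, for an exponent $z\in(1,\frac53]$.  Numerically
$z\approx1.624$ \cite{Wilson}.

\section{Statistical results at positive temperature}\label{sec:stats}

For $T>0$ there is no convex body to work with, and clustering of the
$\psi_w$ must be excluded in another way.  We expand $X$ in characters:
\begin{equation}
  X(b)=\sum_{\kappa\in\Lambda^*}\hat X(\kappa)\,e^{2\pi i\langle\kappa,b\rangle},
  \qquad
  \Lambda^*=\{\kappa\in\cC:\ \langle\kappa,J\rangle\in\Z
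  \text{ for all }J\in\Lambda\}.
\end{equation}
For a path $\gamma$ write $\kappa(\gamma)=\langle\kappa,\gamma\rangle$.
Modulo $1$ this depends only on the endpoints of $\gamma$.  By
\eqref{eqn:shift}, inserting a line along $\gamma$ multiplies
$\hat X(\kappa)$ by $e^{-2\pi i\kappa(\gamma)}$.

Let $\rnd{a}$ be the integer with $a-\rnd{a}\in(-\frac12,\frac12]$, and
let $\|a\|=|a-\rnd{a}|$.  Cut each column into two parts as equal as
possible, and repeat until only single edges remain.  Let $\cI$ be the
family of all segments produced.  The next lemma says that a character
which is sensitive to the total flux must be visible to many monopole
pairs.  It is a discrete relative of the degree estimate of Bourgain,
Brezis and Nguyen \cite{BBN}.

\begin{lemma}\label{lem:degree}
  For every $\kappa\in\Lambda^*$ and every column $\gamma$,
  \begin{equation}\label{eqn:degree}
    L^2\,\|\kappa(\gamma)\|\le4|\kappa|^2+4\sum_{I\in\cI}\sin^4\pi\kappa(I).
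  \end{equation}
\end{lemma}

When we sum \eqref{eqn:degree} against $|\hat X(\kappa)|^2$, the last term
becomes a sum of variances of $W$, which \eqref{eqn:Wtail} controls.  The
outcome is the following.

\begin{proposition}\label{prop:variance}
  For all $T\ge0$ and $k\in\Z$,
  \begin{equation}\label{eqn:variance}
    \bbE\Bigl(F_k-F_0-\frac{k^2}{2L}\Bigr)^2\le C|k|L.
  \end{equation}
  Consequently $\bbE\psi_0^2\le C$.
\end{proposition}

The usual estimate for a function of independent variables gives only
$CL^3$ on the right of \eqref{eqn:variance}.  With the bound above, the
random part of $F_k-F_0$ is no larger than the parabola once $k$ is of
order $L$.  About $L$ of the numbers $\psi_w$ therefore lie within a
bounded distance of any given field.  Proposition \ref{prop:convex}(iii)
turns this into thermal fluctuations.

\begin{theorem}\label{thm:main}
  For all $T>0$, $h\in\R$ and $m>0$,
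  \begin{equation}\label{eqn:main}
    \bbP\Bigl(\chi(h)<\frac L4\,e^{-m/T}\Bigr)\le\frac{C}{m^2},
    \qquad
    \bbE\chi(h)\le e^{1/(TL)}\,TL.
  \end{equation}
  The average of $\bbE\chi$ over any interval of fields of length $1/L$ is
  exactly $TL$.

  In particular, fix any $T>0$, and let $L\to\infty$ with arbitrary
  fields $h=h_L$.  Then $\chi/L$ and $L/\chi$ are both tight.  Moreover the
  thermal distribution function of $(w-\langle w\rangle_h)/\sqrt\chi$
  converges uniformly to the standard normal one, in probability with
  respect to the disorder.
\end{theorem}

This is the sense in which the model has no vortex glass phase.  However
low the temperature, the flux through a typical large sample fluctuates on
the same scale as in the normal state, and with the same Gaussian shape.

\section{Proofs}\label{sec:proofs}

The proofs follow the order of the statements.  We write $j=J-b$.

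\begin{proof}[Proof of Lemma \ref{lem:haar}]
  The plaquettes span $\cC$.  Indeed, by adding plaquettes we may push
  each horizontal edge of a cycle down to $s$.  What remains is a
  combination of columns whose coefficients sum to zero, and the
  difference of two adjacent columns is the sum of the plaquettes between
  them.  So $A\mapsto b$ induces a continuous homomorphism from a product
  of circles onto $\cC/\Lambda$.  Such a map carries Haar measure to Haar
  measure.

  The flow $P_D-\Pi P_D$ is the gradient with divergence $D$, and its
  squared norm is $\langle D,GD\rangle$.  The integer flows with charges
  $D$ are $J=P_D+J'$ with $J'\in\Lambda$, and
  \begin{equation}\label{eqn:pythagoras}
    |J-b|^2=\langle D,GD\rangle+|J'-(b-\Pi P_D)|^2.
  \end{equation}
  Summing or minimizing over $J'$ gives \eqref{eqn:shift}.  Finally
  $P_{D+D_0}-P_D-P_{D_0}\in\Lambda$, so translating $D$ by $D_0$ amounts to
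  replacing $b$ by $b-\Pi P_{D_0}$.  This preserves its law modulo
  $\Lambda$.
\end{proof}

A real polynomial in several variables is \emph{stable} if it vanishes
identically, or has no zero with all variables in the open upper half
plane.  Stability is preserved by differentiation and by setting a
variable equal to a real number \cite[Lemma 2.4]{Wagner}.  It is therefore
preserved by extracting the coefficient of a power of one variable.

\begin{proof}[Proof of Proposition \ref{prop:convex}]
  We may assume $T>0$, since (i) and (ii) pass to the limit $T\to0$.
  Attach a variable $\zeta_x$ to each vertex.  For an edge $e$ from $u$ to
  $v$ put $q=e^{-\beta/2}$ and $y=e^{\beta b_e}\zeta_v/\zeta_u$.  Jacobi's
  triple product gives
  \[
    \sum_{k\in\Z}e^{-\beta(k-b_e)^2/2}\Bigl(\frac{\zeta_v}{\zeta_u}\Bigr)^k
    =c_e\prod_{n\ge1}(1+q^{2n-1}y)(1+q^{2n-1}y^{-1})
  \]
  with a constant $c_e>0$.  The product of these expressions over all edges
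  is the series $\sum_DZ(D)\zeta^D$.  Keep only the factors with $n\le N$,
  and call the resulting coefficients $Z_N(D)$.  They increase to $Z(D)$
  as $N\to\infty$.  The polynomial
  \[
    Q=\sum_DZ_N(D)\prod_x\zeta_x^{D(x)+N\deg x}
  \]
  is a product of linear forms with nonnegative coefficients, so it is
  homogeneous and stable.

  (i) The claim is trivial if $x=z$ or $y=z$.  Suppose first that $x,y,z$
  are distinct.  Take $N$ so large that $Z_N(D)>0$, and let
  $n_u=D(u)+N\deg u$.  Extract from $Q$ the coefficient of $\zeta_u^{n_u}$
  for each $u\notin\{x,y,z\}$, set $\zeta_z=1$, and apply
  $\partial_x^{n_x}\partial_y^{n_y}$.  The result is a stable polynomial
  $p(\zeta_x,\zeta_y)$ with $p(0,0)>0$.  When $\operatorname{Im}\zeta_y>0$,
  its zeros in $\zeta_x$ lie in the closed lower half plane.  Hence
  $\operatorname{Im}(\partial_xp/p)\le0$ when both variables have positive
  imaginary part.  Let $\zeta_x\to0$, and then let $\zeta_y\to0$ along the
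  imaginary axis.  We obtain $\partial_y(\partial_xp/p)\le0$ at the
  origin, that is,
  $p\,\partial_x\partial_yp\le\partial_xp\,\partial_yp$ there.  By
  homogeneity each of these four numbers is a single coefficient of $Q$
  times factorials, and the factorials cancel.  Thus
  \begin{equation}\label{eqn:rayleigh}
    Z_N(D)\,Z_N(D+\delta_x+\delta_y-2\delta_z)
    \le Z_N(D+\delta_x-\delta_z)\,Z_N(D+\delta_y-\delta_z).
  \end{equation}
  If $x=y\ne z$, the same extraction without the differentiation leaves a
  polynomial in $\zeta_x$ with only real zeros, whose coefficients are the
  numbers $Z_N(D+k(\delta_x-\delta_z))$.  Newton's inequalities then give
  \eqref{eqn:rayleigh}.  Letting $N\to\infty$ proves (i).

  (ii) Let $e$ be the edge from $z$ to $x$, so that
  $\partial e=\delta_x-\delta_z$.  Adding $\pm e$ to each flow shows that
  \begin{equation}\label{eqn:edge}
    Z(D\pm\partial e)/Z(D)=\bigl\langle e^{-\beta(\pm j_e+1/2)}\bigr\rangle,
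  \end{equation}
  the thermal average being taken with charges $D$.  By Cauchy--Schwarz
  the product of the two ratios is at least $e^{-\beta}$.  So
  $\phi=\nabla_{xz}F$ satisfies $\phi(D+\delta_x-\delta_z)\le\phi(D)+1$ for
  all $D$.

  By (i), $\phi$ does not decrease when $\delta_v-\delta_z$ is added to the
  charges.  Reading the same four-term inequality from its opposite corner
  gives $\nabla_{xz}\nabla_{xu}F\ge0$, so $\phi$ does not decrease when
  $\delta_x-\delta_u$ is added either.  Since
  \[
    \delta_x-\delta_z=(\delta_u-\delta_v)+(\delta_x-\delta_u)+(\delta_v-\delta_z),
  \]
  we get
  $\phi(D+\delta_u-\delta_v)\le\phi(D+\delta_x-\delta_z)\le\phi(D)+1$.
  Exchanging $u$ and $v$ gives the lower bound.

  (iii) Use the one-variable polynomial from (i) with $x=t$, $z=s$ and
  $D=0$.  Its coefficients are nonnegative and its zeros are real.  So, for
  the truncated weights and in any field, $w$ is distributed as an integer
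  constant plus a sum of independent Bernoulli variables.  For such a sum
  the third cumulant is at most the variance in absolute value, and the
  Berry--Esseen error is at most $C$ divided by the standard deviation.
  Its law is log-concave, and by Darroch's theorem \cite{Darroch} its mean
  is within $1$ of a mode.

  If $\psi_k>h$, then for large $N$ the value $k+1$ has smaller weight than
  $k$.  All modes are then at most $k$, and the mean is at most $k+1$.  If
  $\psi_k<h$, all modes are at least $k+1$, and the mean is at least $k$.
  The limiting weights have Gaussian decay in $w$ by \eqref{eqn:shift}, so
  all moments converge as $N\to\infty$.  It remains to note that
  $\chi'(h)$ is $\beta$ times the third cumulant.
\end{proof}

Theorem \ref{thm:stiffness} needs a standard estimate for the Green
function.

\begin{lemma}\label{lem:green}
  If $x$ and $y$ lie in one column and their levels differ by $n\ge1$, then
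  $G(x,y)\le C/n$.
\end{lemma}

\begin{proof}
  Expand in horizontal wave numbers $k\in(2\pi/L)\Z^2\cap(-\pi,\pi]^2$.
  The mode $k=0$ contributes $L^{-2}$ times the smaller of the two levels,
  which is at most $1/L$.  A mode $k\ne0$ vanishes at $s$ and $t$.  It
  contributes $L^{-2}$ times the Dirichlet Green function of an interval
  with squared mass $\sum_i(2-2\cos k_i)$.  This is at most the Green
  function of the whole line, and hence at most $Ce^{-c|k|n}/|k|$.  The sum
  over $k\ne0$ is thus bounded by $CL^{-1}\sum_{r\ge1}e^{-crn/L}\le C/n$.
  Also $1/L\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stiffness}]
  Both $\rho_w$ and $2W(x,y)$ are second differences of $F$ in a single
  direction, so they are nonnegative by Proposition \ref{prop:convex}(i).
  The second term in \eqref{eqn:shift} has the same mean for every $D$, so
  $\bbE\rho_w=G(t,t)=1/L$.

  For (ii) put $M(x,y)=\nabla_{xs}\nabla_{ys}F(0)$.  This is symmetric and
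  nonnegative, $M(x,s)=0$, and $\bbE M(x,y)=G(x,y)$ by \eqref{eqn:shift}.
  If $y$ and $y'$ are adjacent, then
  \[
    M(x,y)-M(x,y')=\nabla_{yy'}\nabla_{xs}F(\delta_{y'}-\delta_s),
  \]
  which is at most $1$ in absolute value by Proposition
  \ref{prop:convex}(ii).  So $M(x,\cdot)$ is $1$-Lipschitz, and $M(x,x)$ is
  at most the level of $x$.

  Let $m\ge2$.  The event $M(x,x)>m$ is empty unless the level of $x$
  exceeds $m$.  In that case let $y$ lie $\lfloor m/2\rfloor$ steps below
  $x$ in a column containing it.  On the event we have $M(x,y)>m/2$.  By
  Markov's inequality and Lemma \ref{lem:green},
  \begin{equation}\label{eqn:Mtail}
    \bbP(M(x,x)>m)\le\frac{2G(x,y)}{m}\le\frac{C}{m^2}.
  \end{equation}
  For $m<2$ the final bound is trivial.

  By Lemma \ref{lem:haar}, the law of a second difference of $F$ does not
  depend on its base point.  So $2W(x,y)$ has the law of
  \begin{multline*}
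    F(2\delta_x-2\delta_s)-2F(\delta_x+\delta_y-2\delta_s)+F(2\delta_y-2\delta_s)\\
    =M(x,x)+M(y,y)-2M(x,y).
  \end{multline*}
  The right side is at most $2\dist(x,y)$ by the Lipschitz property.  It is
  also at most $M(x,x)+M(y,y)$, so \eqref{eqn:Mtail} gives
  \eqref{eqn:Wtail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
  Let $K$ be the set of points of $\cC$ which are at least as close to $0$
  as to any other point of $\Lambda$.  This is a fundamental domain for
  $\Lambda$ up to a null set, so $j=J_0-b$ is uniform on $K$.

  Give each directed edge $e$ the length $j_e+\frac12$.  Adding a simple
  path or cycle to $J_0$ changes $H$ by its length, so no cycle has
  negative length.  An integer flow $Y$ with
  $\partial Y=\delta_x-\delta_s$ splits into a simple path from $s$ to $x$
  and some cycles, all running in the direction of $Y$.  The quantity
  \[
    H(J_0+Y)-H(J_0)=\sum_e\bigl(j_eY_e+\tfrac12Y_e^2\bigr)
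    \ge\sum_e\bigl(j_eY_e+\tfrac12|Y_e|\bigr)
  \]
  is at least the total length of these pieces.  Hence $\pi(x)$ is the
  length of a shortest path from $s$ to $x$, and adding this path to $J_0$
  gives the minimizer.  Choose a tree $\cT$ of shortest paths from $s$.
  The triangle inequality gives $\tau_e\ge-\frac12$ on every directed edge,
  with equality on the edges of $\cT$ directed away from $s$.  Also
  $j=\Pi\tau$.

  For any spanning tree $\cT$, let $Q_\cT$ be the set of flows $\tau$ with
  $|\tau_e|\le\frac12$ everywhere and $\tau_e=-\frac12$ on its outward
  edges.  We have shown that the sets $\Pi Q_\cT$ cover $K$.  Conversely,
  let $\tau\in Q_\cT$, and write $j=\Pi\tau=\tau+\nabla\pi$ with
  $\pi(s)=0$.  For $Y\in\Lambda$ we have
  $\langle j,Y\rangle=\langle\tau,Y\rangle\ge-\frac12|Y|^2$, so $j\in K$.
  A path from $s$ to $x$ has length $\pi(x)+\sum_e(\tau_e+\frac12)$.  So
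  $\cT$ is a tree of shortest paths, and it is the only one when
  $|\tau_e|<\frac12$ off $\cT$.  The sets $\Pi Q_\cT$ therefore tile $K$.

  Use as coordinates on $\cC$ the circulations of $j$ around the
  fundamental cycles of $\cT$.  The circulation belonging to $e\notin\cT$
  is $\tau_e$ plus a constant, so in these coordinates $\Pi Q_\cT$ is a unit
  cube.  The fundamental cycles of any spanning tree form a basis of
  $\Lambda$, so the coordinates for different trees are related by maps of
  determinant $\pm1$.  All the tiles thus have the same volume, and the
  theorem follows.
\end{proof}

In the next two proofs $\iota$ is the unit current from $s$ to $t$.  It
equals $L^{-2}$ on upward vertical edges and $0$ on horizontal ones.  It is
a gradient, $\langle J,\iota\rangle=wR$ for a flow $J$ with flux $w$, and
$\langle\nabla\pi,\iota\rangle=\pi(t)-\pi(s)$.

\begin{proof}[Proof of Theorem \ref{thm:theta}]
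  We first check that $\rho_0>0$ almost surely.  For fixed integer flows
  $J_1,J_0,J_{-1}$ with fluxes $1,0,-1$, the quantity
  $H(J_1)+H(J_{-1})-2H(J_0)$ is an affine function of $b\in\cC$.  It is
  constant only if $J_1+J_{-1}=2J_0$, and then it equals $|J_1-J_0|^2>0$.
  There are countably many triples, so the claim follows.

  Let $h'$ be uniform on $[h,h+R)$ and independent of the disorder, and put
  $g(a)=\bbP(\Delta E(h')>a)$.  The fields at which $\Delta E\le a$ form
  intervals of length $\min(a,\rho_w)$ ending at the points $\psi_w$.  The
  law of $(\psi_w-wR,\rho_w)$ does not depend on $w$, and the translates of
  $[h,h+R)$ by multiples of $R$ tile the line.  Summing over $w$ gives
  \[
    1-g(a)=\frac1R\,\bbE\min(a,\rho_0).
  \]
  Thus $g(0)=1$ and $g'(0+)=-1/R$.

  Let $\Lambda'$ be the lattice of integer flows of arbitrary flux, in the
  space $\cC\oplus\R\iota$, and let $K'$ be its Voronoi cell.  Up to a term
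  independent of $J$,
  \[
    H(J)-h'w=\tfrac12\bigl|J-b-(h'/R)\iota\bigr|^2.
  \]
  The point $b+(h'/R)\iota$ is uniform modulo $\Lambda'$, because $b$ is
  uniform modulo $\Lambda$ and $h'/R$ is uniform on an interval of length
  $1$.  So if $J$ is the ground state in the field $h'$, then
  $\xi=b+(h'/R)\iota-J$ is uniform on $K'$.  We have $\Delta E(h')\ge a$
  exactly when $J$ is still a ground state in the field $h'+a$, that is,
  when $\xi+(a/R)\iota\in K'$.  Hence
  \[
    g(a)=\frac{\vol\bigl(K'\cap(K'-(a/R)\iota)\bigr)}{\vol K'}.
  \]
  This is a marginal of the indicator of a convex set, so it is log-concave
  in $a$ by Pr\'ekopa's theorem \cite{Prekopa}.  Its value and derivative
  at $0$ then give $g(a)\le e^{-a/R}$.  Since
  $\Delta E(h)\le R+\Delta E(h')$, the upper bound follows.

  For the lower bound, take the inner product of \eqref{eqn:tau} with
  $\iota$.  As $J_0-b\in\cC$, this gives
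  \[
    \psi_0=\pi(t)=-L^{-2}\sum_{e\text{ vertical}}\tau_e.
  \]
  At most one column lies entirely in $\cT$, so at least $L^2-1$ vertical
  edges are not in $\cT$.  By Theorem \ref{thm:tree}, given $\cT$ the
  variable $\psi_0$ is a constant plus $L^{-2}$ times a sum of at least
  $L^2-1$ independent uniform variables.  Its conditional density $f$ is
  therefore unimodal and bounded by $CL$.  For every $u$ it follows that
  $\s_wf(u-wR)\le R^{-1}+\max f\le CL$.  Since $\psi_w$ has the law of
  $\psi_0+wR$,
  \[
    \bbP(\Delta E(h)\le a/L)\le\sum_w\bbP(h\le\psi_0+wR\le h+a/L)\le Ca.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lerw}]
  By Theorem \ref{thm:tree}, $\gamma_0$ is the path from $s$ to $t$ in a
  uniform spanning tree.  This path has the law of the loop-erased walk
  \cite{Pemantle}.  By \eqref{eqn:pythagoras}, the pair
  $(\psi_w-wR,\gamma_w)$ is obtained from $(\psi_0,\gamma_0)$ by
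  translating $b$, so its law does not depend on $w$.

  Let $B$ be the given set of paths.  The expected number of $w$ with
  $\gamma_w\in B$ and $\psi_w\in[h,h+aR]$ is at most $\epsilon(a+1)$,
  because that interval contains at most $a+1$ of the points $\psi_0+wR$.
  The probability in question is thus at most $\epsilon(a+1)+e^{1-a}$.
  Take $a=1+\log(1/\epsilon)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
  Two columns differ by an element of $\Lambda$, so the number
  $\vartheta=\kappa(\gamma)-\rnd{\kappa(\gamma)}$ is the same for all
  columns $\gamma$.  The sum of all the columns is the gradient of the
  level function, which is orthogonal to $\kappa$.  Hence
  \[
    L^2\vartheta=-\sum_\gamma\rnd{\kappa(\gamma)}.
  \]
  When a segment $I$ is cut into $I'$ and $I''$, the integer
  \[
    \rnd{\kappa(I)}-\rnd{\kappa(I')}-\rnd{\kappa(I'')}
  \]
  is $0$ or $\pm1$.  It is $0$ if both $\|\kappa(I')\|$ and
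  $\|\kappa(I'')\|$ are less than $\frac14$.  Cutting all the way down to
  single edges, we find
  \[
    L^2|\vartheta|\le\sum_{e\text{ vertical}}\bigl|\rnd{\kappa_e}\bigr|
    +\#\bigl\{I\in\cI:\ \|\kappa(I)\|\ge\tfrac14\bigr\}.
  \]
  To finish, note that $|\rnd{a}|\le4a^2$ for every real $a$, and that
  $4\sin^4\pi a\ge1$ when $\|a\|\ge\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:variance}]
  Assume $T>0$, so that $X$ is smooth.  The constants will not depend on
  $T$, and the case $T=0$ follows by Fatou's lemma.  We sum each term on
  the right of \eqref{eqn:degree} against $|\hat X(\kappa)|^2$.

  The gradient of $X$ on $\cC$ is $-\langle j\rangle$, where the thermal
  average is taken with no charges.  Jensen's inequality in
  \eqref{eqn:edge} gives
  $F(\pm\partial e)-F(0)\le\pm\langle j_e\rangle+\frac12$.  By Proposition
  \ref{prop:convex}(i) the two left sides have a nonnegative sum.
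  Therefore
  \[
    \bigl|F(\partial e)-F(0)-\langle j_e\rangle\bigr|\le\tfrac12.
  \]
  Let $\pi(x)=F(\delta_x-\delta_s)-F(0)$.  If $e$ runs from $u$ to $v$, then
  $\pi(v)-\pi(u)=\nabla_{vu}F(\delta_u-\delta_s)$, which is within $1$ of
  $F(\partial e)-F(0)$ by Proposition \ref{prop:convex}(ii).  So every
  component of $\langle j\rangle-\nabla\pi$ is at most $\frac32$ in absolute
  value.  Since $\langle j\rangle$ is the projection of this vector onto
  $\cC$, Parseval's identity yields
  \begin{equation}\label{eqn:H1}
    4\pi^2\sum_\kappa|\hat X(\kappa)|^2|\kappa|^2
    =\bbE|\langle j\rangle|^2\le\tfrac94|E|\le CL^3.
  \end{equation}

  Next let $I\in\cI$ have endpoints $x,y$ and length $|I|$.  By
  \eqref{eqn:shift}, the nonconstant Fourier coefficients of $W(x,y)$ are
  $-2\hat X(\kappa)\sin^2\pi\kappa(I)$.  Theorem \ref{thm:stiffness}(ii) now
  gives
  \[
    4\sum_\kappa|\hat X(\kappa)|^2\sin^4\pi\kappa(I)=\Var W(x,y)
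    \le\int_0^{|I|}2m\min\Bigl(1,\frac C{m^2}\Bigr)dm\le C\log(2|I|).
  \]
  The $r$th round of cutting produces at most $2^r$ segments in each
  column, of length at most $\lceil L/2^r\rceil$, and there are
  $\lceil\log_2L\rceil$ rounds.  So $\sum_{I\in\cI}\log(2|I|)\le CL^3$.
  Together with \eqref{eqn:H1} and Lemma \ref{lem:degree}, this shows that
  for a column $\gamma$,
  \begin{equation}\label{eqn:spectral}
    \sum_\kappa|\hat X(\kappa)|^2\,\|\kappa(\gamma)\|\le CL.
  \end{equation}

  Put $Y_k=F_k-F_0-k^2/(2L)$.  Using \eqref{eqn:shift} with $P_D=k\gamma$,
  and the inequality $\sin^2\pi ka\le\pi|k|\,\|a\|$, we obtain
  \[
    \bbE Y_k^2=4\sum_\kappa|\hat X(\kappa)|^2\sin^2\pi k\kappa(\gamma)\le C|k|L.
  \]
  Finally, convexity of $w\mapsto F_w$ gives
  \[
    -\frac12-\frac{Y_{-L}}{L}=\frac{F_0-F_{-L}}{L}\le\psi_0
    \le\frac{F_L-F_0}{L}=\frac12+\frac{Y_L}{L},
  \]
  and hence $\bbE\psi_0^2\le C$.
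\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Differentiating the weights gives
  $\frac{d}{dh}\langle w\rangle_h=\beta\chi(h)$.  By Proposition
  \ref{prop:convex}(iii),
  \begin{equation}\label{eqn:harnack}
    \chi(h')\le e^{\beta|h'-h|}\chi(h)\qquad\text{for all }h,h'.
  \end{equation}
  By Lemma \ref{lem:haar}, $\langle w\rangle_{h+R}$ has the law of
  $\langle w\rangle_h+1$.  Both are bounded functions of $b$, so
  $\beta\int_h^{h+R}\bbE\chi=1$.  This is the statement about the average
  of $\bbE\chi$, and with \eqref{eqn:harnack} it gives the second
  inequality in \eqref{eqn:main}.

  For the first we may assume $m\ge4$.  Let $k=\lfloor hL\rfloor$.  The
  variables $\psi_k$ and $\psi_{k+L}$ have the laws of $\psi_0+k/L$ and
  $\psi_0+k/L+1$.  By Proposition \ref{prop:variance} and Chebyshev's
  inequality, outside an event of probability $C/m^2$ we have
  \[
    \psi_k>h-m\qquad\text{and}\qquad\psi_{k+L}<h+m.
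  \]
  Proposition \ref{prop:convex}(iii) then gives
  $\langle w\rangle_{h-m}\le k+1$ and $\langle w\rangle_{h+m}\ge k+L$.  By
  \eqref{eqn:harnack},
  \[
    L-1\le\beta\int_{h-m}^{h+m}\chi(h')\,dh'\le2e^{\beta m}\chi(h),
  \]
  so $\chi(h)\ge\frac L4e^{-\beta m}$.

  For fixed $T$, tightness of $L/\chi$ and of $\chi/L$ follows from the two
  inequalities in \eqref{eqn:main}.  In particular $\chi\to\infty$ in
  probability, and the normal approximation in Proposition
  \ref{prop:convex}(iii) completes the proof.
\end{proof}

\section{Conclusions and remaining questions}\label{sec:conclusion}

The strongly screened gauge glass in three dimensions fails three natural
tests for a vortex glass.  Its stiffness tends to zero, the symmetrized
free energy of a monopole pair stays bounded, and its flux is not frozen
at any positive temperature.  At zero temperature the exponent
$\theta=-1$ is that of the electrical resistance of the sample, and it is
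close to the estimate of \cite{KR}.  These are statements about the
response to flux.  We have not shown that the free energy density is
analytic for all $T>0$.

The simulations cited above use periodic boundary conditions in all three
directions, whereas our flux enters and leaves through two faces.  We do
not expect this to affect the exponents, but our proofs use it.  On a
torus a single loop may wind several times, and the generating function of
the flux need not have real zeros.

Theorem \ref{thm:main} can presumably be sharpened.  We expect that
$\chi/(TL)\to1$ in probability whenever $TL\to\infty$.  The exact average
$TL$ shows that the flux is frozen in most fields when $TL\to0$, so this
would locate the crossover at $L\approx1/T$, as found numerically in
\cite{WY}.  Our lower bound depends exponentially on $1/T$ and does not
reach that scale.  For fixed $T$, the natural next step is to improve
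\eqref{eqn:variance} to $o(L^2)$ when $k$ is of order $L$.

The most interesting extension is to a finite screening length, for which
the energy is a nonlocal quadratic form in $J-b$.  The uniformity of the
disorder and the tilt symmetry survive, with a different Green function.
The product structure behind Proposition \ref{prop:convex} does not, and
we do not know whether the free energy remains convex in the flux, even
approximately.

\end{document}
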